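\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\CC{{\mathbb C}}
\newcommand\DD{{\mathbb D}}
\newcommand\BB{{\mathbb B}}
\newcommand\re{\mathop{\rm Re}\nolimits}
\newcommand\im{\mathop{\rm Im}\nolimits}
\newcommand\artanh{\mathop{\rm artanh}\nolimits}
\renewcommand\phi{\varphi}
\newcommand\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Automatic boundedness of analytic semigroups of composition operators in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D\subset\CC^n$ be a bounded domain that is strongly pseudoconvex or convex of finite type. We prove that $Af=\sum_j G_j\partial_jf$ generates an analytic $C_0$-semigroup of angle $\theta$ on a Hardy or weighted Bergman space of $D$ if and only if the vector fields $e^{i\alpha}G$, $|\alpha|<\theta$, are semicomplete. Thus composition operators, which are in general unbounded when $n\ge2$, are automatically bounded along every semiflow that is holomorphic in a sector. The semigroup is compact exactly when $G$ has an isolated zero. Finally, we show that boundedness fails for non-analytic semiflows on the ball and for analytic semiflows on the bidisc.
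\end{abstract}

\section{Introduction}

A holomorphic vector field $G:D\to\CC^n$ on a domain $D\subset\CC^n$ is \emph{semicomplete} if the problem
\[
\frac{\partial\phi_t}{\partial t}=G\circ\phi_t,\qquad \phi_0(z)=z,
\]
has a solution in $D$ for all $t\ge0$ and $z\in D$. The semiflow $(\phi_t)$ then defines a semigroup of composition operators $C_{\phi_t}f=f\circ\phi_t$, whose formal generator is $Af=\sum_jG_j\partial_jf$. The basic problem is to decide from $G$ whether this is a $C_0$-semigroup on a given function space, and whether it is analytic or compact.

On the unit disc $\DD$, Littlewood's subordination principle makes every composition operator bounded. Berkson and Porta \cite{BP} showed that every semiflow gives a $C_0$-semigroup on $H^p(\DD)$; see also \cite{Sis} and, for the converse, \cite{AC,GY}. On $H^2(\DD)$ these semigroups are quasicontractive \cite{ACP1}. Avicou, Chalendar and Partington \cite{ACP2} used this fact and the Lumer--Phillips theorem to characterize the analytic ones, and they also characterized the compact analytic ones. The extension of semiflows to complex time, and its relation to composition semigroups, is studied further in \cite{EJ,EST}.

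When $n\ge2$ the starting point of this theory is missing. Composition operators on the Hardy space of the ball can be unbounded, even for injective symbols \cite{CSW,CW}. Wogen's criterion \cite{Wog} requires a symbol of class $C^3$ up to the boundary, which a semiflow need not have. Composition semigroups on the Fock space of $\CC^n$, where the symbols are affine, were recently described in \cite{BWY}. For Hardy and Bergman spaces we know of no earlier theorem that deduces boundedness from a condition on $G$ without boundary regularity.

In Section~\ref{sec:2} we show that analyticity in time restores the subordination principle. The main result, Theorem~\ref{thm:main}, characterizes the analytic semigroups with generator $A$, together with their angle, on all Hardy and weighted Bergman spaces of strongly pseudoconvex domains and convex domains of finite type. It rests on a geometric fact, Theorem~\ref{thm:orbit}: the orbit of $z$ stays in a Kor\'anyi approach region with vertex $z$, uniformly in $z$. This gives a maximal inequality for the semigroup. The proof combines boundary scaling with the Noetherian property of analytic sets. A related question on the disc, whether a single orbit converges non-tangentially as $t\to\infty$, is treated in \cite{BCDGZ}.

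Section~\ref{sec:3} concerns compactness. An analytic semigroup is compact if and only if $G$ has an isolated zero, and then each $\phi_t$ has relatively compact range. This sharpens the results of \cite{ACP2} even on the disc.

In Section~\ref{sec:4} we make the criterion explicit on the ball and show that the hypotheses cannot be dropped. The theorem of Berkson and Porta fails on the ball, even for a generator that is continuous up to the boundary. Analytic semigroups need not be quasicontractive there, so the Lumer--Phillips method is not available. On the bidisc, even analytic semiflows can induce unbounded operators.

\section{Analytic semigroups of composition operators}\label{sec:2}

\subsection{General properties of the domains and spaces}

In Sections~\ref{sec:2} and \ref{sec:3}, $D=\{r<0\}$ is a bounded domain in $\CC^n$, with $\nabla r\ne0$ on $\partial D$, of one of two kinds.
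\begin{itemize}
\item[(I)] $D$ is strongly pseudoconvex: $r\in C^2(\CC^n)$ is strictly plurisubharmonic near $\overline D$. Here we set $m=2$.
\item[(II)] $D$ is convex of finite type: $r\in C^\infty(\CC^n)$ is convex, and every complex line has order of contact at most $m$ with $\partial D$.
\end{itemize}
Put $\delta=-r$, which is comparable on $D$ to the distance to $\partial D$. We write $\nu$ for the outer unit normal, $\sigma$ for surface measure and $\BB$ for the unit ball of $\CC^n$. The Kobayashi distance of $D$ is denoted by $K$, normalized so that $K_\BB(0,u)=\artanh|u|$. Holomorphic maps do not increase Kobayashi distances. The notation $a\lesssim b$ means $a\le Cb$ with $C$ independent of the points and functions involved.

\begin{defn}
Let $1\le p<\infty$ and $\gamma>-1$, and fix a small $s_0>0$. The Hardy space $H^p(D)$ and the Bergman space $A^p_\gamma(D)$ consist of the holomorphic functions for which, respectively,
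\[
\sup_{0<s<s_0}\int_{\partial D}|f(\zeta-s\nu(\zeta))|^p\,d\sigma(\zeta)
\qquad\text{and}\qquad \int_D|f|^p\delta^\gamma\,dV
\]
are finite. The letter $X$ denotes any one of these spaces, and $e_z\in X^*$ is evaluation at $z\in D$.
\end{defn}

The boundary geometry is described by the usual non-isotropic gauge:
\begin{align*}
\text{(I)}\quad d(z,w)&=|\partial r(z)(w-z)|+|w-z|^2,\\
\text{(II)}\quad d(z,w)&=d_0(z,w)+|w-z|^m,\quad d_0(z,w)=\max_{|\lambda|=1}r(z+\lambda(w-z))-r(z).
\end{align*}
In both cases $v\mapsto d(z,z+v)$ is convex and invariant under $v\mapsto e^{i\alpha}v$. The next lemma is well known (see \cite{McN} for case (II)); we include the short argument.

\begin{lem}\label{lem:gauge}
\emph{(a)} On bounded subsets of $\CC^n$ we have $d(z,w)\lesssim d(w,z)$ and $d(z,x)\lesssim d(z,w)+d(w,x)$, and also
\[
|z-w|^m+|\delta(z)-\delta(w)|\lesssim d(z,w)\lesssim|z-w|.
\]
\emph{(b)} If $z,w\in D$ and $K(z,w)\le R$, then $d(z,w)\le C_R\delta(z)$ and $\delta(z)\le C_R\delta(w)$.
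\end{lem}

\begin{proof}
In case (I), part (a) follows from Taylor's formula and the Lipschitz continuity of $\partial r$. The Kobayashi metric at $z$ in the direction $v$ is comparable to $|\partial r(z)v|/\delta(z)+|v|/\delta(z)^{1/2}$ \cite[Prop.~1.2]{BB}. Along a path from $z$ of bounded Kobayashi length, $\delta$ is therefore comparable to $\delta(z)$ and the Euclidean length is $O(\delta(z)^{1/2})$. Integrating $\partial r(z)$ along the path gives (b).

In case (II), convexity gives $d_0(z,z+v)=\max_{|\lambda|\le1}|r(z+\lambda v)-r(z)|$. Hence $d(z,z+v)$ is comparable to $|v|^m$ plus the sum of the moduli of the Taylor coefficients of orders $1,\dots,m$ of $\lambda\mapsto r(z+\lambda v)$. It follows that $d(z,z+2v)\lesssim d(z,z+v)$. By finite type and compactness, also
\begin{equation}\label{eq:type}
|v|^m\lesssim d_0(z,z+v)\qquad\text{for $z$ near $\partial D$ and bounded $v$.}
\end{equation}
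If $d(z,w)\le h$ and $d(z,z+v)\le h$, then doubling and convexity give $|r(w+\lambda v)-r(z)|\lesssim h$ for $|\lambda|\le1$, so that $d(w,w+v)\lesssim h$. Taking $v=z-w$ gives quasi-symmetry. Exchanging $z$ and $w$ and taking $v=x-w$ gives the quasi-triangle inequality. The last two inequalities in (a) are clear.

For (b), let $\ell$ be a complex affine function with $\re\ell>0$ on $D$. By the Schwarz--Pick lemma, $|\ell(w)/\ell(z)|$ and $\re\ell(w)/\re\ell(z)$ lie in $[e^{-2R},e^{2R}]$. Choosing $\ell$ to vanish at a boundary point nearest to $w$ gives $\delta(z)\le C_R\delta(w)$. Next choose $\ell$ to vanish at a boundary point $z+\lambda_0(w-z)$ with $|\lambda_0|$ minimal. Then $|\lambda_0|^{-1}\le1+e^{2R}$ and $d_0(z,z+\lambda_0(w-z))\le\delta(z)$. Now use \eqref{eq:type} and doubling.
\end{proof}

Let $B(z,h)=\{w\in\CC^n:d(z,w)\le h\}$. Fix $\eps\in(0,1/8)$ so small that $|\delta-\delta(z)|\le\delta(z)/2$ on
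\[
E(z):=B(z,\eps\delta(z))\qquad(z\in D).
\]
Then $E(z)\subset D$. Since $E(z)-z$ is balanced, $|f(z)|^p$ is at most the mean of $|f|^p$ over $E(z)$ for every holomorphic $f$. For $z\in\overline D$ and $M>0$, define the approach region and the maximal function
\[
\Gamma_M(z)=\{w\in D:d(w,z)\le M\delta(w)\},\qquad N_Mf(z)=\sup_{\Gamma_M(z)}|f|.
\]

We use the classical theorem on admissible convergence, due to H\"ormander and Stein \cite{Hor,Stein} in case (I) and to Di Biase and Fischer \cite{DF} in case (II). The regions are normalized differently in these sources, which is immaterial by the usual change of aperture.

\begin{thm}\label{thm:stein}
If $f\in H^p(D)$ and $M>0$, then $\|N_Mf\|_{L^p(\sigma)}\le C_M\|f\|_{H^p}$. For almost every $\zeta\in\partial D$, the function $f$ has a limit $f^*(\zeta)$ at $\zeta$ within every $\Gamma_M(\zeta)$. Moreover $\|f^*\|_{L^p(\sigma)}$ is comparable to $\|f\|_{H^p}$.
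\end{thm}

The Bergman space version is elementary.

\begin{lem}\label{lem:berg}
If $f\in A^p_\gamma(D)$, then $\|N_Mf\|_{L^p(\delta^\gamma dV)}\le C_M\|f\|_{A^p_\gamma}$.
\end{lem}

\begin{proof}
By convexity, $|B(z,Ch)|\le C^{2n}|B(z,h)|$ for $C\ge1$. If $w\in\Gamma_M(z)$ and $u\in E(w)$, Lemma~\ref{lem:gauge}(a) therefore gives $|E(u)|\lesssim|E(w)|$ and $u\in\Gamma_{M'}(z)$ for some fixed $M'$. So
\[
N_Mf(z)^p\lesssim\int_{\Gamma_{M'}(z)}\frac{|f(u)|^p}{|E(u)|}\,dV(u).
\]
By Fubini's theorem it suffices to prove that $\int_Q\delta^\gamma dV\lesssim\delta(u)^\gamma|E(u)|$, where $Q=D\cap B(u,M'\delta(u))$. We may assume that $\delta(u)$ is small. Let $S$ be the normal projection of $Q$ onto $\partial D$. Then $Q$ lies in the tube $\{\zeta-s\nu(\zeta):\zeta\in S,\ 0<s<C\delta(u)\}$, and this tube lies in $B(u,C'\delta(u))$. Hence
$\int_Q\delta^\gamma dV\lesssim\sigma(S)\delta(u)^{\gamma+1}\lesssim\delta(u)^\gamma|E(u)|$.
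\end{proof}

Each $\zeta\in\partial D$ has a \emph{peak function} $h$ in the following sense: $h$ is holomorphic on $D$ and continuous on $\overline D$, $h(\zeta)=1$, and $|h|<1$ on $D$ and almost everywhere on $\partial D$. For case (I) see \cite[Ch.~VI]{Ran}. In case (II) take $h=e^{-\ell}$, where $\ell$ is affine, $\ell(\zeta)=0$ and $\re\ell>0$ on $D$. Since $\|h^j\|_X\to0$ and $\liminf_{z\to\zeta}\|e_z\|\ge1/\|h^j\|_X$, we have
\begin{equation}\label{eq:eval}
\|e_z\|\to\infty\qquad\text{as } z\to\partial D.
\end{equation}

\subsection{Sectorial vector fields}

For $0<\theta\le\pi/2$ let $\Sigma_\theta=\{t\in\CC\setminus\{0\}:|\arg t|<\theta\}$.

\begin{defn}
A holomorphic vector field $G$ on $D$ is \emph{sectorial of angle $\theta$} if $e^{i\alpha}G$ is semicomplete whenever $|\alpha|<\theta$.
\end{defn}

This is the familiar condition for the semiflow to extend to complex time (compare \cite{ACP2,EST}).

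\begin{lem}\label{lem:flow}
If $G$ is sectorial of angle $\theta$, there is a holomorphic map $(t,z)\mapsto\phi_t(z)$ from $\Sigma_\theta\times D$ to $D$ with $\partial_t\phi_t=G\circ\phi_t$ and $\phi_{s+t}=\phi_s\circ\phi_t$. Moreover $\phi_t\to\phi_0:=\mathrm{id}$ locally uniformly as $t\to0$ in $\Sigma_\theta$.
\end{lem}

\begin{proof}
Let $0<\beta<\theta$, and let $\psi^\pm$ be the semiflows of $e^{\pm i\beta}G$. The holomorphic map $\psi^+_a$ preserves its own vector field, hence every complex multiple of $G$. So it commutes with $\psi^-_b$. For $t=ae^{i\beta}+be^{-i\beta}$ with $a,b\ge0$, put $\phi_t=\psi^+_a\circ\psi^-_b$. This is a semigroup, and the identities $\partial_a\phi_t=e^{i\beta}G\circ\phi_t$ and $\partial_b\phi_t=e^{-i\beta}G\circ\phi_t$ show that it is holomorphic in $t$ with derivative $G\circ\phi_t$. By uniqueness of solutions along rays, it does not depend on $\beta$, and near $t=0$ it agrees with the local complex flow of $G$.
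\end{proof}

Until the end of Section~\ref{sec:orbits}, $G$ is sectorial of angle $\theta$ and $0<\theta'<\theta$. We first need Hopf's lemma with a constant close to $1$.

\begin{lem}\label{lem:hopf}
For every $\eta>0$ there is $\tau>0$ such that $\delta(\phi_t(z))\ge(1-\eta)\delta(z)$ for all $z\in D$ and all $t\in\Sigma_\theta$ with $|t|\le\tau$.
\end{lem}

\begin{proof}
Let $v=\delta+b\delta^2$, so that $\Delta v=(1+2b\delta)\Delta\delta+2b|\nabla\delta|^2$. Fix $b$ so large that $\Delta v>0$ on $\partial D$. Then choose $a>0$ so small that $v$ is subharmonic on the collar $U=\{0<\delta<a\}$ and $(1+ab)^{-2}\ge1-\eta$.

For small $|t|$ we have $\delta\circ\phi_t\ge\delta/(1+ab)$ on the compact set $\{\delta\ge a\}$. The function $\delta\circ\phi_t$ is positive and superharmonic, because $r$ is plurisubharmonic. It dominates $(1+ab)^{-2}v$ on $\{\delta=a\}$, and $v=0$ on $\partial D$. By the minimum principle, $\delta\circ\phi_t\ge(1+ab)^{-2}v\ge(1-\eta)\delta$ on $U$.
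\end{proof}

\subsection{Orbits near the boundary}\label{sec:orbits}

The following lemma is a form of the scaling method of Pinchuk and Frankel \cite{Fra,Pin}.

\begin{lem}\label{lem:scale}
Let $z_k\to\partial D$ and $\delta_k=\delta(z_k)$. After passing to a subsequence, there are affine automorphisms $\Lambda_k$ of $\CC^n$ with $\Lambda_k(0)=z_k$ such that:
\begin{enumerate}
\item[\rm(S1)] $\Lambda_k(\BB)\subset D$;
\item[\rm(S2)] for each $R$, the sets $\Lambda_k^{-1}\{w:K(z_k,w)\le R\}$ are bounded uniformly in $k$;
\item[\rm(S3)] $\delta\circ\Lambda_k/\delta_k$ converges locally uniformly on $\CC^n$ to a polynomial $\rho$, and no level set of $\rho$ contains a non-constant holomorphic disc.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Case} (I). Let $\nu_k=\nabla r(z_k)/|\nabla r(z_k)|$, and let $U_k:\CC^{n-1}\to\ker\partial r(z_k)$ be unitary. With a small fixed $\eta>0$, put
\[
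\Lambda_k(u_1,u')=z_k+\eta\big(\delta_ku_1\nu_k+\delta_k^{1/2}U_ku'\big).
\]
Lemma~\ref{lem:gauge} gives (S1) and (S2). Along a subsequence, Taylor's formula gives the limit $\rho(u)=1-a\re u_1-Q(u')$, where $a>0$ and $Q$ is a strictly plurisubharmonic real quadratic form. If $\rho$ is constant on a holomorphic disc, then $Q(u')$ is harmonic on it. So $u'$ is constant on the disc, and then so is $u_1$.

\emph{Case} (II). The set $E(z_k)-z_k$ is the closed unit ball of a complex norm. An Auerbach basis for this norm gives a linear map $S_k$ with
\[
S_k(\overline\BB)\subset E(z_k)-z_k\subset S_k(n\overline\BB).
\]
Put $\Lambda_k(u)=z_k+S_ku$. Then (S1) is clear, and (S2) follows from Lemma~\ref{lem:gauge}(b) and the convexity of $d$.

Since $\|S_k\|^m\le\delta_k$, the function $\delta\circ\Lambda_k/\delta_k$ differs from its Taylor polynomial of order $m$ by $O(\delta_k^{1/m})$ on compact sets. It is also bounded on $\BB$ uniformly in $k$. So a subsequence converges to a concave polynomial $\rho$. If $|u|=n$, then $d(z_k,\Lambda_ku)\ge\eps\delta_k$, and so $d_0(z_k,\Lambda_ku)\gtrsim\delta_k$ by \eqref{eq:type}. Thus $\rho$ is non-constant on every complex line through $0$.

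Suppose that $\rho$ is constant on a non-constant holomorphic disc $g$. After reparametrizing, $g$ is holomorphic near $\overline\DD$ and $g'(0)\ne0$. For $|\lambda|\le1$,
\[
g(0)+\tfrac12\lambda g'(0)=\frac1{2\pi}\int_0^{2\pi}g(e^{is})\big(1+\re(\lambda e^{-is})\big)\,ds.
\]
By Jensen's inequality, the concave function $\lambda\mapsto\rho(g(0)+\frac12\lambda g'(0))$ attains its minimum over $\overline\DD$ at $0$. It is therefore constant on $\DD$ and, being a polynomial, on $\CC$. A finite concave function that is constant on a line is constant on every parallel line. This is a contradiction.
\end{proof}

We shall also use the Noetherian property of analytic sets \cite[Ch.~II, \S3]{Dem}: \emph{a decreasing sequence of analytic subsets of a complex manifold is stationary on every compact set.}

The next proposition is the main step. It says that an orbit cannot travel a definite distance without moving a definite amount away from the boundary.

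\begin{prop}\label{prop:key}
There are $\tau,c>0$ with the following property. Let $z\in D$ and $t\in\Sigma_{\theta'}$ with $|t|\le\tau$. If $K(z,\phi_{st}(z))\le1$ for $0\le s\le1$, with equality at $s=1$, then
\[
\delta(\phi_t(z))\ge(1+c)\,\delta(z).
\]
\end{prop}

\begin{proof}
Suppose not. Then there are $t_k\to0$ in $\Sigma_{\theta'}$ and $z_k\in D$ that satisfy the hypothesis and
\begin{equation}\label{eq:nogain}
\delta(\phi_{t_k}(z_k))\le(1+o(1))\,\delta_k,\qquad\delta_k=\delta(z_k).
\end{equation}
Since $\phi_t\to\mathrm{id}$ locally uniformly, $z_k\to\partial D$. Take $\Lambda_k$ and $\rho$ from Lemma~\ref{lem:scale}, and let $\beta=\theta-\theta'$. For $s\in\Sigma_\beta\cup\{0\}$ put
\[
F_{k,s}=\Lambda_k^{-1}\circ\phi_{st_k}\circ\Lambda_k:\BB\to\CC^n,\qquad u_k(s)=F_{k,s}(0).
\]

\emph{Step 1. For every choice of $s_k\in(0,1]$,}
\begin{equation}\label{eq:still}
\sup_{1\le\lambda\le2}|u_k(\lambda s_k)-u_k(s_k)|\to0.
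\end{equation}
The maps $g_k(\lambda)=u_k(\lambda s_k)$ are holomorphic on $\Sigma_\beta$, and
\[
K\big(z_k,\phi_{\lambda s_kt_k}(z_k)\big)\le1+K_{\Sigma_\beta}(1,\lambda).
\]
By (S2) they form a normal family. It suffices to show that every subsequential limit $g$ is constant.

Let $\lambda$ belong to the non-empty open set $\Sigma_\beta\cap(1-\Sigma_\beta)$. Both $\lambda s_k$ and $1-\lambda s_k=(1-s_k)+s_k(1-\lambda)$ lie in $\Sigma_\beta$ and remain bounded. Apply Lemma~\ref{lem:hopf} at the times $\lambda s_kt_k$ and $(1-\lambda s_k)t_k$, and then use \eqref{eq:nogain}:
\[
(1-o(1))\delta_k\le\delta(\phi_{\lambda s_kt_k}(z_k))\le(1+o(1))\,\delta(\phi_{t_k}(z_k))\le(1+o(1))\delta_k.
\]
Hence $\rho\circ g=1$ on this open set. By (S3) and the identity theorem, $g$ is constant.

\emph{Step 2. A sequence of limit maps.} By (S1), $K(z_k,\Lambda_ku)\le\artanh|u|$ for $u\in\BB$. Hence $|u_k(1)|\ge\tanh1>1/2$. For $j\ge1$, let $s_{k,j}$ be the first $s>0$ at which $|u_k(s)|=j/(2j+2)$. Then $0<s_{k,1}<s_{k,2}<\dots<1$.

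For $u\in\BB$ and $0\le s\le1$ we have $K(z_k,\phi_{st_k}(\Lambda_ku))\le1+\artanh|u|$. By (S2), Montel's theorem and a diagonal argument, we may assume that for every $j$,
\[
F_{k,s_{k,j}}\to F_j\quad\text{locally uniformly on $\BB$ as $k\to\infty$.}
\]
The points $x_j=F_j(0)$ satisfy $|x_j|=j/(2j+2)$, so they are distinct and lie in $\frac12\overline\BB$. The sum $s_{k,i}+s_{k,j}$ lies between $s_{k,\max(i,j)}$ and twice that number. So the semigroup law and \eqref{eq:still} give
\begin{equation}\label{eq:max}
F_i(x_j)=\lim_kF_{k,s_{k,i}}\big(u_k(s_{k,j})\big)=\lim_ku_k(s_{k,i}+s_{k,j})=x_{\max(i,j)}.
\end{equation}

\emph{Step 3. The contradiction.} The sets
\[
V_j=\{u\in\BB:F_i(u)=u\text{ for }1\le i\le j\}
\]
form a decreasing sequence of analytic subsets of $\BB$. By \eqref{eq:max}, $x_j\in V_j$, whereas $F_{j+1}(x_j)=x_{j+1}\ne x_j$. So $x_j\in V_j\setminus V_{j+1}$ for every $j$, and the sequence is not stationary on $\frac12\overline\BB$. This contradicts the Noetherian property.
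\end{proof}

\begin{thm}\label{thm:orbit}
For every $t_0>0$ there is $M>0$ such that
\[
\phi_t(z)\in\Gamma_M(z)\qquad\text{for all } z\in D \text{ and all } t\in\Sigma_{\theta'} \text{ with } |t|\le t_0.
\]
Moreover $\phi_t\to\mathrm{id}$ uniformly on $D$ as $t\to0$ in $\Sigma_{\theta'}$.
\end{thm}

\begin{proof}
Let $\tau$ and $c$ be as in Proposition~\ref{prop:key}, and suppose first that $|t|\le\tau$. Follow the path $s\mapsto\phi_{st}(z)$, $0\le s\le1$, from $z_0=z$ to $w=\phi_t(z)$. Let $z_{j+1}$ be the first point after $z_j$ with $K(z_j,z_{j+1})=1$, if there is one. Then $\delta(z_{j+1})\ge(1+c)\delta(z_j)$, so the construction stops at some $z_N$, and $K(z_N,w)\le1$. With $z_{N+1}=w$, Lemma~\ref{lem:gauge}(b) gives
\[
d(z_j,z_{j+1})\lesssim\delta(z_j)\lesssim(1+c)^{j-N}\delta(w)\qquad(0\le j\le N).
\]
Since $d$ is a quasi-distance, some power $d^\eta$ with $\eta>0$ is comparable to a metric \cite{MS}. Summing a geometric series gives $d(w,z)^\eta\lesssim\delta(w)^\eta$, with a constant independent of $N$. This is the required inclusion.

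By Lemma~\ref{lem:gauge}(a), $w\in\Gamma_M(z)$ implies $\delta(z)\lesssim\delta(w)$. It therefore also implies $\Gamma_M(w)\subset\Gamma_{M'}(z)$, with $M'$ depending only on $M$ and $D$. The case $|t|\le t_0$ follows by writing $\phi_t$ as an iterate of $\phi_{t/l}$, where $l\ge t_0/\tau$ is a fixed integer.

Finally, let $a>0$. On the compact set $\{\delta\ge a\}$ the convergence $\phi_t\to\mathrm{id}$ is uniform. In particular, for small $|t|$ no orbit has time to pass from $\{\delta=a\}$ to $\{\delta=2a\}$. If $\delta(z)<a$, we thus have $|\phi_t(z)-z|^m\le M\delta(\phi_t(z))\le2Ma$.
\end{proof}

\subsection{Analytic semigroups on Hardy and Bergman spaces}

A $C_0$-semigroup is \emph{analytic of angle $\theta$} if it extends holomorphically to $\Sigma_\theta$ and the extension is bounded on bounded subsets of each smaller sector.

\begin{thm}\label{thm:main}
Let $D$ be of kind {\rm(I)} or {\rm(II)}, and let $X$ be $H^p(D)$ or $A^p_\gamma(D)$, where $1\le p<\infty$ and $\gamma>-1$. Let $G:D\to\CC^n$ be holomorphic, and define $Af=\sum_jG_j\partial_jf$ on the domain $\{f\in X:\sum_jG_j\partial_jf\in X\}$. For $0<\theta\le\pi/2$ the following are equivalent:
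\begin{enumerate}
\item $A$ generates an analytic $C_0$-semigroup $(T(t))$ of angle $\theta$ on $X$.
\item $G$ is sectorial of angle $\theta$.
\end{enumerate}
In this case $T(t)=C_{\phi_t}$ for all $t\in\Sigma_\theta$. Moreover, for $\theta'<\theta$ and $t_0>0$, the function $f^\sharp=\sup\{|f\circ\phi_t|:t\in\Sigma_{\theta'},\ |t|\le t_0\}$ satisfies
\begin{align}
\int_{\partial D}\sup_{0<s<s_0}f^\sharp(\zeta-s\nu(\zeta))^p\,d\sigma(\zeta)&\lesssim\|f\|_{H^p}^p,\label{eq:maxH}\\
\int_D(f^\sharp)^p\,\delta^\gamma\,dV&\lesssim\|f\|_{A^p_\gamma}^p.\label{eq:maxA}
\end{align}
\end{thm}

\begin{proof}
2. $\Rightarrow$ 1. By Theorem~\ref{thm:orbit}, $f^\sharp\le N_Mf$ on $D$, so \eqref{eq:maxA} follows from Lemma~\ref{lem:berg}. If $z=\zeta-s\nu(\zeta)$, then $d(z,\zeta)\lesssim s\lesssim\delta(z)$. Hence $\Gamma_M(z)\subset\Gamma_{M'}(\zeta)$ for a fixed $M'$, and \eqref{eq:maxH} follows from Theorem~\ref{thm:stein}. Thus the operators $T(t)=C_{\phi_t}$ are bounded on $X$, uniformly on bounded subsets of $\Sigma_{\theta'}$.

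On $A^p_\gamma(D)$, strong continuity at $0$ follows from \eqref{eq:maxA} and dominated convergence. On $H^p(D)$, let $\omega(t)=|t|+\sup_D|\phi_t-\mathrm{id}|$, which tends to $0$ by Theorem~\ref{thm:orbit}. For almost every $\zeta$,
\[
|(f\circ\phi_t)^*(\zeta)-f^*(\zeta)|\le\sup\{|f(w)-f^*(\zeta)|:w\in\Gamma_{M'}(\zeta),\ |w-\zeta|\le\omega(t)\}.
\]
The right-hand side is at most $2N_{M'}f(\zeta)$ and tends to $0$ almost everywhere. So $T(t)f\to f$ in $H^p(D)$, by Theorem~\ref{thm:stein}.

The map $t\mapsto T(t)f$ is locally bounded on $\Sigma_\theta$, and it is holomorphic when tested against the separating family $(e_z)$. Hence $T$ is holomorphic \cite[Appendix~A]{ABHN}. Differentiating pointwise shows that its generator is a restriction of $A$. Conversely, if $f$ and $Af$ lie in $X$, then $T(t)f-f=\int_0^tT(s)Af\,ds$ holds pointwise, hence in $X$. So the generator is $A$.

1. $\Rightarrow$ 2. We follow the one-variable argument of Arendt and Chalendar \cite{AC}. For $|\alpha|<\theta$, the operator $e^{i\alpha}A$ generates the $C_0$-semigroup $S(s)=T(se^{i\alpha})$. Let $w:[0,b)\to D$ be the maximal solution of $w'=e^{i\alpha}G(w)$ with $w(0)=z$. For $f$ in the domain of $A$ and $t<b$, the function $s\mapsto(S(t-s)f)(w(s))$ has derivative zero on $[0,t]$. Hence $f(w(t))=(S(t)f)(z)$, and by density $\|e_{w(t)}\|\le\|S(t)\|\,\|e_z\|$. If $b$ were finite, $w(t)$ would approach $\partial D$ as $t\to b$, contradicting \eqref{eq:eval}. So $e^{i\alpha}G$ is semicomplete.
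\end{proof}

In particular, whether $A$ generates an analytic semigroup, and with which angle, does not depend on the space $X$.

\section{Compactness of analytic semigroups}\label{sec:3}

\subsection{Compactness and the zeros of the generator}

For analytic semigroups, compactness is decided in the interior of the domain.

\begin{thm}\label{thm:compact}
Let $G$ be sectorial of angle $\theta$ on $D$, and let $T(t)=C_{\phi_t}$ act on $X$. The following are equivalent:
\begin{enumerate}
\item $T(t)$ is compact for some $t\in\Sigma_\theta$.
\item $G$ has an isolated zero in $D$.
\item $\phi_t(D)$ is relatively compact in $D$ for every $t\in\Sigma_\theta$.
\item $T(t)$ is compact for every $t\in\Sigma_\theta$.
\end{enumerate}
If these conditions hold and $p=2$, the singular values of $T(t)$ satisfy $s_j(T(t))\le C_t\exp(-c_tj^{1/n})$ with $c_t>0$. In particular, $T(t)$ belongs to every Schatten class.
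\end{thm}

\begin{proof}
Since $D$ is bounded, Cauchy's estimate in the variable $t$ gives
\begin{equation}\label{eq:cauchy}
|G(\phi_t(z))|\le\frac{\operatorname{diam}D}{\operatorname{dist}(t,\partial\Sigma_\theta)}\qquad(z\in D,\ t\in\Sigma_\theta).
\end{equation}

1. $\Rightarrow$ 2. Let $T(t)$ be compact. We claim that
\begin{equation}\label{eq:little}
z_j=\phi_t(w_j)\to\partial D\quad\Longrightarrow\quad\|e_{z_j}\|=o(\|e_{w_j}\|).
\end{equation}
It is enough to treat the case $z_j\to\zeta\in\partial D$. Let $h$ be a peak function at $\zeta$. Choose unit vectors $f_j$ with $|f_j(z_j)|\ge\frac12\|e_{z_j}\|$, and integers $l_j\to\infty$ so slowly that $|h(z_j)|^{l_j}\ge\frac12$. The functions $g_j=h^{l_j}f_j$ are bounded in $X$ and tend to $0$ pointwise, so $\|T(t)g_j\|\to0$ by compactness. The claim follows from
\[
\tfrac14\|e_{z_j}\|\le|g_j(z_j)|\le\|T(t)g_j\|\,\|e_{w_j}\|.
\]

The zeros of $G$ are fixed by $\phi_t$, so by \eqref{eq:little} they do not accumulate at $\partial D$. They form a compact analytic subset of $D$, which is finite. To see that a zero exists, consider an orbit $z_j=\phi_{jt}(z)$. If $z_j\to\partial D$, then \eqref{eq:little} gives $\|e_{z_{j+1}}\|\le\frac12\|e_{z_j}\|$ for large $j$, contrary to \eqref{eq:eval}. So the orbit has a limit point in $D$, and $G$ vanishes there by \eqref{eq:cauchy}.

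2. $\Rightarrow$ 3. Let $Q\subset D$ be a closed ball centred at an isolated zero $a$, with $G\ne0$ on $\partial Q$. By \eqref{eq:cauchy}, $\phi_s(D)$ misses $\partial Q$ for some large $s>0$. It is connected and contains $a$, so $\phi_s(D)\subset Q$. For any $t\in\Sigma_\theta$ we have $K(\phi_t(z),\phi_s(z))\le K_{\Sigma_\theta}(t,s)$. By Lemma~\ref{lem:gauge}(b), $\delta$ is bounded away from $0$ on $\phi_t(D)$.

3. $\Rightarrow$ 4. Cover $\phi_t(D)$ by finitely many balls whose doubles are relatively compact in $D$. The functions in $X$ that vanish to order $N$ at all the centres form a closed subspace of codimension $O(N^n)$. On this subspace, the Schwarz lemma gives $\|T(t)f\|\lesssim\sup_{\phi_t(D)}|f|\lesssim2^{-N}\|f\|$. This proves compactness and, for $p=2$, the bound on the singular values.

4. $\Rightarrow$ 1. This is trivial.
\end{proof}

\subsection{The case of the disc}

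In \cite[Thm.~3.13]{ACP2}, compact analytic semigroups on $H^2(\DD)$ are characterized by the condition that $|G(z)/(z-\xi)|\to\infty$ as $z\to\xi$, for every $\xi\in\partial\DD$. In \cite[Thm.~3.14]{ACP2} they are shown to be trace class under the additional hypothesis that $\|\phi_{t_0}\|_\infty<1$ for some $t_0$. Theorem~\ref{thm:compact} shows that the first condition depends only on the position of the Denjoy--Wolff point, and that the additional hypothesis always holds.

\begin{cor}
A non-trivial analytic semigroup of composition operators on $H^2(\DD)$ is immediately compact if and only if its Denjoy--Wolff point lies in $\DD$. In that case $\|\phi_t\|_\infty<1$ and $C_{\phi_t}$ is trace class for every $t>0$.
\end{cor}

\begin{proof}
A non-zero generator on $\DD$ has only isolated zeros, and it has one exactly when the Denjoy--Wolff point lies in $\DD$ \cite{BP}.
\end{proof}

\section{Composition semigroups on the ball and the bidisc}\label{sec:4}

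\subsection{An explicit criterion on the ball}

By a theorem of Aharonov, Elin, Reich and Shoikhet \cite{AERS}, $G$ is semicomplete on $\BB$ if and only if
\begin{equation}\label{eq:aers}
\re\langle G(z),z\rangle\le(1-|z|^2)\re\langle G(0),z\rangle\qquad(z\in\BB).
\end{equation}
We obtain the $n$-dimensional form of \cite[Cor.~2.9]{ACP2}.

\begin{cor}\label{cor:ball}
Let $D=\BB$, and let $W$ be the closed sector $\{se^{i\alpha}:s\ge0,\ |\alpha|\le\pi/2-\theta\}$. Then $A$ generates an analytic semigroup of angle $\theta$ on $X$ if and only if
\[
(1-|z|^2)\langle G(0),z\rangle-\langle G(z),z\rangle\in W\qquad(z\in\BB).
\]
If the components of $G$ lie in $H^1(\BB)$, this holds if and only if $-\langle G^*(\zeta),\zeta\rangle\in W$ for almost every $\zeta\in\partial\BB$.
\end{cor}

\begin{proof}
The first statement is Theorem~\ref{thm:main} combined with \eqref{eq:aers} for the fields $e^{i\alpha}G$. For the second, it suffices to show that \eqref{eq:aers} is equivalent to $\re\langle G^*(\zeta),\zeta\rangle\le0$ almost everywhere. One direction follows by taking radial limits.

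For the other, put $g(\lambda)=\langle G(\lambda\zeta),\zeta\rangle$ and $q(\lambda)=(g(\lambda)-g(0))/\lambda+\overline{g(0)}\lambda$. Then
\[
|\lambda|^2\re q(\lambda)=\re\langle G(z),z\rangle-(1-|z|^2)\re\langle G(0),z\rangle,\qquad z=\lambda\zeta.
\]
For almost every $\zeta$, the function $q$ lies in $H^1(\DD)$ and $\re q\le0$ almost everywhere on $\partial\DD$. Hence $\re q\le0$ on $\DD$. So \eqref{eq:aers} holds on a dense subset of $\BB$, and therefore everywhere.
\end{proof}

\subsection{Examples}

On $\BB$ let $L(z)=3-\log(1-z_1)$. Then $\re L>2$ and $|\im L|<\pi/2$, so $|\arg L|<\pi/4$. Since $|z_2|^2\le2|1-z_1|$, the function $Lz_2$ extends continuously to $\overline\BB$.

The first example shows that analyticity is essential. It is modelled on the map $z\mapsto(z_1+z_2^2/2,0)$, which has the degenerate boundary contact excluded by Wogen's criterion \cite{Wog}.

\begin{ex}
Let $n\ge2$ and $G(z)=(Lz_2^2,\,-(L+2)z_2,\,0,\dots,0)$. \emph{Then $G$ is semicomplete on $\BB$ and continuous on $\overline\BB$, but $C_{\phi_t}$ is unbounded on every space $X$ for every $t>0$.}

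Semicompleteness follows from $\re\langle G(z),z\rangle\le(|L|-\re L-2)|z_2|^2\le0$. Fix $t>0$ and an integer $J$. For small $h>0$ consider the points
\[
a_j=\big(1-h-\tfrac12j^2h,\ j\sqrt h,\ 0,\dots,0\big),\qquad1\le j\le J,
\]
which satisfy $h\le1-|a_j|^2\le2h$. The orbit of $a_j$ has the form $(x(s),y(s),0,\dots,0)$ with $x,y$ real, and
\[
x'=Ly^2,\qquad y'=-(L+2)y,\qquad(x+\tfrac12y^2)'=-2y^2.
\]
Since $x$ increases, we have $L\ge\mu:=-\log(h+\frac12J^2h)$ along the orbit. Hence $y(s)^2\le J^2he^{-2\mu s}$, and for small $h$,
\[
1-x(t)=h+\tfrac12y(t)^2+2\int_0^ty^2\,ds\le h+J^2h\big(e^{-2\mu t}+\mu^{-1}\big)\le2h.
\]

Let $N=n$ if $X=H^p$, and $N=n+1+\gamma$ if $X=A^p_\gamma$. Take $r=|z|^2-1$. The sets $E(a_j)$ are pairwise disjoint, since $|a_i-a_j|\ge\sqrt h$. They have volume comparable to $h^{n+1}$ and lie in $\{h/2\le\delta\le3h\}$. So the sub-mean value inequality gives
\[
\sum_{j=1}^J|g(a_j)|^p\lesssim h^{-N}\|g\|_X^p\qquad(g\in X),
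\]
with a constant independent of $J$. The function $f(z)=(1+h-z_1)^{-2N/p}$ satisfies $\|f\|_X^p\lesssim h^{-N}$ \cite[1.4.10]{Rud}, and $|f(\phi_t(a_j))|^p\ge(3h)^{-2N}$. If $C_{\phi_t}$ were bounded, the choice $g=f\circ\phi_t$ would give $J\lesssim\|C_{\phi_t}\|^p$ for every $J$.
\end{ex}

Recall that a semigroup is \emph{quasicontractive} if $\|T(t)\|\le e^{\omega t}$ for some $\omega$. On a Hilbert space this forces $\re\langle Af,f\rangle\le\omega\|f\|^2$.

\begin{ex}
Let $n=2$ and $G(z)=(\frac12Lz_2^2,\,-Lz_2)$. \emph{Then $A$ generates an analytic semigroup on $H^2(\BB)$ that is not quasicontractive} for the usual norm, given by normalized surface measure $\sigma$.

For $|\alpha|<\pi/12$ we have
\[
\re\big(e^{i\alpha}\langle G(z),z\rangle\big)\le|L||z_2|^2\big(\tfrac12-\cos(\alpha+\arg L)\big)\le0,
\]
so Theorem~\ref{thm:main} applies. Let $g$ be a polynomial in $z_1$ with $g(0)=0$, and let $f=g+\frac18z_2^2g'$. Then $Af=\frac14Lz_2^2g'+\frac1{16}Lz_2^4g''$. Terms with different powers of $z_2$ are orthogonal, so
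\[
\re\langle Af,f\rangle=\frac1{32}\int_{\partial\BB}(\re L)\,|z_2^2g'|^2\,d\sigma.
\]
For $k\ge1$ we have $\|kz_1^{k-1}z_2^2\|^2/\|z_1^k\|^2=2k/(k+2)\ge2/3$, and therefore $\|f\|^2\le2\|z_2^2g'\|^2$. Now take $g'=(1+z_1)^j$. As $j\to\infty$, the probability measures $|z_2^2g'|^2d\sigma/\|z_2^2g'\|^2$ concentrate at $(1,0)$, where $\re L\to\infty$. Hence $\re\langle Af,f\rangle/\|f\|^2$ is not bounded above.
\end{ex}

The last example shows that Theorem~\ref{thm:main} does not extend to all bounded convex domains.

\begin{ex}
\emph{There is a sectorial vector field of angle $\pi/4$ on $\DD^2$ for which $C_{\phi_t}$ is unbounded on $H^2(\DD^2)$ for every $t>0$.}

Apply a Cayley transform in each variable, and consider on the product of two right half-planes the field
\[
G(w,z)=\big(0,\ 1-z^2w^{-1/2}\big).
\]
For $|\alpha|<\pi/4$, the flow of $e^{i\alpha}G$ fixes $w$ and solves $z'=a-bz^2$ with $\re a>0$ and $\re b>0$. The solution is $z=x/y$, where $x'=ay$ and $y'=bx$. Since $(\re x\overline y)'=|y|^2\re a+|x|^2\re b\ge0$, it remains in the half-plane. Thus $G$ is sectorial.

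For $w=h\in(0,1)$ and $z(0)=1$, the flow of $G$ is $z(t)=h^{1/4}\coth(h^{-1/4}t+c_h)$ with $c_h>0$. For fixed $t>0$ this tends to $0$ as $h\to0$. In the bidisc, we obtain points $q_h=(\lambda_h,0)$ with $\phi_t(q_h)=(\lambda_h,\mu_h)$ and $|\mu_h|\to1$. Therefore
\[
\|e_{\phi_t(q_h)}\|/\|e_{q_h}\|=(1-|\mu_h|^2)^{-1/2}\to\infty.
\]
This is impossible if $C_{\phi_t}$ is bounded, because $C_{\phi_t}^*e_q=e_{\phi_t(q)}$.
\end{ex}

We do not know a condition on $G$ that characterizes the non-analytic semiflows of the ball whose composition operators are bounded.

\end{document}
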